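\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Sone}{\mathbb S^1}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\DimH}{\dim_{\mathrm H}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bt}{\mathbf t}
\newcommand{\bz}{\mathbf 0}
\newcommand{\bD}{\mathbf D}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jb}[1]{\langle#1\rangle}

\title{An Elementary Approach to Higher Dimensional Solenoidal Attractors}
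\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $T(x,y)=(\ell x,Ay+\phi(x))$ act on $\Sone\times\R^d$, with $A$ invertible and $\rho(A)<1$. Under a derivative dispersion condition on $\phi$, Galli, Passaglia and Ulliana proved that the SRB measure has the expected Hausdorff dimension if $\ell|\det A|<1$, and a Sobolev density if $\ell|\det A|>1$. We deduce both theorems from one elementary estimate on the Fourier transforms of the fiber measures. No anisotropic spaces are used, and the required smoothness of $\phi$ no longer depends on $d$: class $C^1$ suffices for the dimension and for absolute continuity. We also give a short proof that the condition holds for almost every $\phi\in C^2$, and show that the set of functions satisfying it can have empty interior.
\end{abstract}

\section{Introduction}

The SRB measure of a hyperbolic attractor describes the statistics of Lebesgue typical orbits. It is regular along unstable manifolds. Its regularity in the stable directions is a harder question, because it depends on how the unstable manifolds overlap.

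We study this question for the maps
\[
T:\Sone\times\R^d\to\Sone\times\R^d,\qquad T(x,y)=(\tau(x),Ay+\phi(x)),\qquad \tau(x)=\ell x \bmod 1.
\]
Throughout, $\ell\ge2$ and $r\ge1$ are integers, $A\in GL_d(\R)$ has spectral radius $\rho(A)<1$, and $\phi\in C^r(\Sone,\R^d)$. The attractor $\Lambda^\phi$ is a union of graphs of functions $S(\cdot,\ba)$, indexed by infinite words $\ba$ in $\ell$ letters. The SRB measure $\mu_\phi$ is the law of $(x,S(x,\ba))$ when $x$ and $\ba$ are independent and uniformly distributed.

Write $\rho_1\ge\dots\ge\rho_d$ for the moduli of the eigenvalues of $A$, repeated according to multiplicity, and put $\Phi(s)=\rho_1\cdots\rho_k\rho_{k+1}^{s-k}$ for $k\le s\le k+1\le d$. In the \emph{thin} regime $\ell|\det A|<1$, the equation $\ell\Phi(s)=1$ has a unique solution in $(0,d)$. It is the affinity dimension $\dim_L(A,\ell)$ of Falconer \cite{Fal}. In the \emph{fat} regime $\ell|\det A|>1$, one expects $\mu_\phi$ to be absolutely continuous.

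Thin solenoids were studied under transversality assumptions by Bothe \cite{Bot} and Simon \cite{Sim}, and for analytic $\phi$ by Ren \cite{Ren1,Ren2}. In the fat regime with $d=1$, Tsujii \cite{Tsu01} proved absolute continuity for generic $\phi$, and Avila, Gou\"ezel and Tsujii \cite{AGT} obtained Sobolev regularity of the density. Galli, Passaglia and Ulliana \cite{GPU} treated both regimes for arbitrary $d$ and $A$. Their hypothesis is the \emph{derivative dispersion condition} $(\bD)$, recalled in Section~\ref{sec:setting}. It asks that the number of words of length $q$ whose slopes $S'(x,\ba)$ lie close to a common hyperplane grow subexponentially in $q$. The weaker condition $(\bD_\beta)$ allows an exponential rate smaller than $\beta$.

Our purpose is to give a short proof of their results. The next two theorems are proved in \cite{GPU} for $r>(d+3)/2$, and the $H^s$ statement for $r>s+(d+3)/2$.

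\begin{letterthm}\label{thm:A}
If $\ell|\det A|<1$ and $\phi\in C^1(\Sone,\R^d)$ satisfies $(\bD)$, then
\[
\DimH(\mu_\phi)=\DimH(\Lambda^\phi)=1+\dim_L(A,\ell).
\]
More precisely, every Borel subset of $\Lambda^\phi$ of positive $\mu_\phi$-measure has this dimension.
\end{letterthm}

\begin{letterthm}\label{thm:B}
If $\ell|\det A|>1$ and $\phi\in C^r(\Sone,\R^d)$, $r\ge1$, satisfies $(\bD)$, then $\mu_\phi$ is absolutely continuous. Its density lies in $H^s(\Sone\times\R^d)$ whenever $0\le s\le r$ and $\ell|\det A|\rho(A^{-1})^{-2s}>1$.
\end{letterthm}

As in \cite{GPU}, a subset of $C^r(\Sone,\R^d)$ has \emph{full measure} if there are $\psi_1,\dots,\psi_m\in C^\infty(\Sone,\R^d)$ such that, for each $\phi\in C^r$, the subset contains $\phi+\sum_jt_j\psi_j$ for Lebesgue almost every $\bt\in\R^m$. Let $\cF$ and $\cF_\beta$ be the sets of functions in $C^r$ satisfying $(\bD)$ and $(\bD_\beta)$, so that $\cF=\bigcap_{\beta>0}\cF_\beta$.

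\begin{letterthm}\label{thm:C}
For $r\ge2$, the set $\cF$ has full measure in $C^r(\Sone,\R^d)$. Each $\cF_\beta$ is open and has full measure.
\end{letterthm}

Here our statement differs from that of \cite{GPU}, which says that the \emph{interior} of $\cF$ has full measure. The argument given there concerns $\cF_\beta$ for a fixed $\beta$, with functions $\psi_j$ depending on $\beta$. Theorem~\ref{thm:C} provides one family for all $\beta$. We do not prove the assertion about the interior, because it is false in general.

\begin{proposition}\label{prop:interior}
If $A=\lambda I$ with $0<\lambda<1$, and $r<d$, then $\cF$ has empty interior in $C^r(\Sone,\R^d)$. This includes the case $d=6$, $r=5$, in which $r>(d+3)/2$.
\end{proposition}

The proof in \cite{GPU}, like that in \cite{AGT}, rests on a Lasota--Yorke inequality for a Sobolev norm on $\Sone\times\R^d$. Its remainder is controlled by a second, anisotropic norm, which needs a Lasota--Yorke inequality of its own. We instead fix a frequency $\eta$ in the fiber and estimate a single function of $x$, the Fourier transform of the fiber measure at $\eta$. Condition $(\bD)$ makes its $L^2$ norm contract by almost $\ell^{-1/2}$ per step, up to a term involving its derivative. Derivatives contract at the faster rate $\ell^{-1}$, so this term is absorbed and no remainder is left. For genericity, we count words whose slopes lie \emph{exactly} on a hyperplane, which reduces the problem to general position.

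Several ingredients come from earlier work. Weighting a derivative by the inverse of the frequency is Dolgopyat's device \cite{Dol}. The square root rate appears for neutral fibers in the work of Tsujii \cite{Tsu08} and Faure \cite{Fau}, and $(\bD)$ is a counterpart of Faure's partial captivity, whose genericity was proved in \cite{NTW}. Leclerc and Ren \cite{LR} use the same $L^2$ norm to obtain polynomial Fourier decay for analytic skew products. Lemma~\ref{lem:sieve} is a version of the large sieve inequality \cite{Mon}, and the ellipsoid estimates for Theorem~\ref{thm:A} follow \cite{Fal}. The idea of imposing conditions on many words at once comes from \cite{Tsu01,AGT}, and the general position argument from embedding theory \cite{Man,SYC}.

\paragraph{Structure of the Paper} Section~\ref{sec:setting} fixes the notation and states the Fourier estimate and the general position theorem. Section~\ref{sec:intro-proofs} deduces the statements above. The Fourier estimate is proved in Section~\ref{sec:fourier}, and the results on genericity in Section~\ref{sec:generic}. No result of \cite{GPU} is used.

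\section{Setting and Results}\label{sec:setting}

After a linear change of the variable $y$, we may assume that $\lambda:=\norm A<1$ in the Euclidean operator norm. This affects neither the conclusions nor, by Remark~\ref{rem:def} below, the hypotheses. We write $B=A^T$ and $\jb\eta=(1+|\eta|^2)^{1/2}$. Functions on $\Sone=\R/\Z$ are viewed as $1$-periodic functions on $\R$, and $\norm\cdot_2$ is the norm of $L^2([0,1])$.

\subsection{Symbolic Setting}

Let $\A=\{0,\dots,\ell-1\}$, and let $[\ba]_j$ be the prefix of length $j$ of a word $\ba$. For $\ba\in\A^q$ and $x\in\R$, put
\[
\ba(x)=\ell^{-q}(x+a_1+a_2\ell+\dots+a_q\ell^{q-1}).
\]
Modulo $1$, these are the $\ell^q$ preimages of $x$ under $\tau^q$. If $F$ is $1$-periodic, so is $x\mapsto\sum_{\ba\in\A^q}F(\ba(x))$, and
\begin{equation}\label{eq:average}
\int_0^1\sum_{\ba\in\A^q}F(\ba(x))\,dx=\ell^q\int_0^1F(x)\,dx .
\end{equation}
For a word of length $n\le\infty$, define
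\[
S(x,\ba)=\sum_{j=1}^{n}A^{j-1}\phi([\ba]_j(x)).
\]
The derivatives in $x$ of order at most $r$ are bounded uniformly in $x$ and $\ba$. Fix $\alpha\ge1$ with $|S|,|S'|\le\alpha$. For $\ba\in\A^q$ and any word $\bb$,
\begin{equation}\label{eq:cocycle}
S(x,\ba\bb)=S(x,\ba)+A^qS(\ba(x),\bb),\qquad
S'(x,\ba\bb)=S'(x,\ba)+\ell^{-q}A^qS'(\ba(x),\bb).
\end{equation}

Let $\mu_x$ be the law of $S(x,\cdot)$ under the uniform Bernoulli measure on $\A^\infty$, so that $\mu_\phi=\int_0^1\delta_x\otimes\mu_x\,dx$. Replacing $x$ by $x+1$ amounts to adding $1$ to the $\ell$-adic integer $a_1+a_2\ell+\cdots$, so $\mu_{x+1}=\mu_x$. Hence
\[
f_\eta(x):=\int e^{i\eta\cdot y}\,d\mu_x(y),\qquad\eta\in\R^d,
\]
is a $1$-periodic $C^r$ function of $x$. By \eqref{eq:cocycle},
\begin{equation}\label{eq:recursion}
f_\eta(x)=\ell^{-q}\sum_{\ba\in\A^q}e^{i\eta\cdot S(x,\ba)}f_{B^q\eta}(\ba(x)).
\end{equation}

\subsection{Derivative Dispersion}

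\begin{definition}
Taking the maximum over $x\in[0,1]$, $\eta\in\R^d\setminus\{0\}$ and $\omega\in\R$, set
\[
M(q)=\max\#\bigl\{\ba\in\A^q:\ |\eta\cdot S'(x,\ba)-\omega|\le\ell^{-q}|B^q\eta|\bigr\},
\qquad h(\phi)=\limsup_{q\to\infty}\frac1q\log M(q).
\]
Condition $(\bD_\beta)$ is $h(\phi)<\beta$, and condition $(\bD)$ is $h(\phi)=0$.
\end{definition}

\begin{remark}\label{rem:def}
These are the conditions of \cite[Section 2.2]{GPU}. Multiplying the width $\ell^{-q}|B^q\eta|$ by a constant changes $M(q)$ by a factor bounded independently of $q$, so it does not change $h$. Apart from such a constant, the definition in \cite{GPU} differs in two ways. First, $\omega$ is an integer, which is no restriction since $(\eta,\omega)$ can be rescaled. Second, $x$ may depend on $\ba$ within an interval whose length tends to $0$ while $q$ is fixed. On a short enough interval, $\eta\cdot S'(\cdot,\ba)$ varies by at most $\ell^{-q}|B^q\eta|$ for all $\eta$ and all $\ba\in\A^q$, because $B$ is invertible. So this too only changes the width by a bounded factor.
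\end{remark}

A \emph{section over} $x\in[0,1]$ is a set of the form $\{\ba\in\A^\infty:\eta\cdot S'(x,\ba)=\omega\}$ with $\eta\ne0$. Let $Q(n)$ be the largest number of distinct prefixes of length $n$ that occur in one section.

\subsection{Main Results}

Define
\[
E_n=\{\eta\in\R^d:|B^n\eta|\le1\},\qquad n(\eta)=\min\{n\ge0:\eta\in E_n\}.
\]

\begin{theorem}\label{thm:fourier}
Let $\phi\in C^r$ with $r\ge1$, and let $\theta\in(0,1)$ satisfy $\ell\theta^2>e^{h(\phi)}$. There is a constant $C$ such that
\[
\norm{f_\eta^{(k)}}_2\le C\jb\eta^k\theta^{n(\eta)}\qquad\text{for all }\eta\in\R^d\text{ and }0\le k\le r.
\]
\end{theorem}

The other two results concern sections.

\begin{proposition}\label{prop:sections}
One has $h(\phi)=\lim_n\frac1n\log Q(n)=\inf_n\frac1n\log Q(n)$, and $h$ is upper semicontinuous on $C^1(\Sone,\R^d)$.
\end{proposition}

\begin{theorem}\label{thm:generic}
There are $N\ge1$ and $\psi_1,\dots,\psi_{2N}\in C^\infty(\Sone,\R^d)$ such that, for every $\phi\in C^2$ and almost every $\bt\in\R^{2N}$, the function $\phi+\sum_jt_j\psi_j$ has the following property. Every section over a point that is not periodic for $\tau$ has at most $N$ elements.
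\end{theorem}

\section{Proof of the Statements in the Introduction}\label{sec:intro-proofs}

We apply Theorem~\ref{thm:fourier} through the obvious inequality
\begin{equation}\label{eq:layers}
\int_{\R^d}\theta^{2n(\eta)}w(\eta)\,d\eta\le\sum_{n\ge0}\theta^{2n}\int_{E_n}w(\eta)\,d\eta\qquad(w\ge0).
\end{equation}

\subsection{Proof of Theorems \ref{thm:A} and \ref{thm:B}}

We need three standard facts from \cite[Lemma 12.12, Theorems 8.7 and 7.7]{Mat}. Let $0<s<d$, and let $\nu$ be a compactly supported probability measure on $\R^d$.
\begin{itemize}
\item The energy $I_s(\nu)=\iint|y-z|^{-s}\,d\nu(y)\,d\nu(z)$ equals $c_{d,s}\int|\widehat\nu(\eta)|^2|\eta|^{s-d}\,d\eta$.
\item If $I_s(\nu)<\infty$, every Borel set of positive $\nu$-measure has Hausdorff dimension at least $s$.
\item The vertical slices $G_x$ of a set $G\subset[0,1]\times\R^d$ satisfy $\int^*\mathcal H^s(G_x)\,dx\le C\mathcal H^{1+s}(G)$.
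\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $s\in(0,d)$ be a non-integer and $k=\lfloor s\rfloor$. Let $\sigma_1\ge\dots\ge\sigma_d$ be the singular values of $A^n$, and put $\Phi_n=\sigma_1\cdots\sigma_k\sigma_{k+1}^{s-k}$. The spectral radius formula for the exterior powers of $A$ gives $\Phi_n^{1/n}\to\Phi(s)$.

Suppose that $s>\dim_L(A,\ell)$. By \eqref{eq:cocycle}, $\Lambda^\phi$ is covered by the images of $[0,1]\times A^n\{|y|\le\alpha\}$ under the $\ell^n$ uniformly Lipschitz maps $(x,y)\mapsto(x,y+S(x,\ba))$, $\ba\in\A^n$. This product is covered by $O(\sigma_1\cdots\sigma_k\sigma_{k+1}^{-k-1})$ cubes of side $\sigma_{k+1}$. We obtain a cover of $\Lambda^\phi$ whose diameters, raised to the power $1+s$, sum to $O(\ell^n\Phi_n)$. This tends to $0$, so $\DimH(\Lambda^\phi)\le1+s$.

Suppose that $s<\dim_L(A,\ell)$, and choose $\theta>0$ with $1/\ell<\theta^2<\Phi(s)$. In suitable orthonormal coordinates, $E_n$ lies in the box $\prod_i[-\sigma_i^{-1},\sigma_i^{-1}]$. Bound $|\eta|^{s-d}$ by $|(\eta_{k+1},\dots,\eta_d)|^{s-d}$, and integrate first in $\eta_{k+2},\dots,\eta_d$ over all of $\R^{d-k-1}$. Since $k<s<k+1$, we get
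\[
\int_{E_n}|\eta|^{s-d}\,d\eta\le\frac{C}{\sigma_1\cdots\sigma_k}\int_0^{1/\sigma_{k+1}}u^{s-k-1}\,du\le\frac{C'}{\Phi_n}.
\]
By Theorem~\ref{thm:fourier} and \eqref{eq:layers},
\[
\int_0^1I_s(\mu_x)\,dx=c_{d,s}\int\norm{f_\eta}_2^2\,|\eta|^{s-d}\,d\eta\le C\sum_n\frac{\theta^{2n}}{\Phi_n}<\infty .
\]
If $\mu_\phi(G)>0$, then $\DimH(G_x)\ge s$ for a set of $x$ of positive measure, and therefore $\DimH(G)\ge1+s$. Letting $s$ tend to $\dim_L(A,\ell)$ from both sides finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose $\theta>0$ with $1/\ell<\theta^2<|\det A|\rho(A^{-1})^{-2s}$. For $\xi\in2\pi\Z$ we have $\widehat\mu_\phi(\xi,\eta)=\int_0^1e^{i\xi x}f_\eta(x)\,dx$. Since $s\le r$,
\[
(\jb\eta^2+\xi^2)^s\le2^r\jb\eta^{2s}\bigl(1+\jb\eta^{-2r}\xi^{2r}\bigr).
\]
Parseval's identity and Theorem~\ref{thm:fourier} give
\[
\sum_\xi(\jb\eta^2+\xi^2)^s|\widehat\mu_\phi(\xi,\eta)|^2
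\le2^r\jb\eta^{2s}\bigl(\norm{f_\eta}_2^2+\jb\eta^{-2r}\norm{f_\eta^{(r)}}_2^2\bigr)\le C\jb\eta^{2s}\theta^{2n(\eta)}.
\]
The ellipsoid $E_n$ has volume $O(|\det A|^{-n})$, and $\jb\eta\le2\norm{A^{-n}}$ on it. By \eqref{eq:layers},
\[
\norm{\mu_\phi}_{H^s}^2\le C\sum_n\theta^{2n}|\det A|^{-n}\norm{A^{-n}}^{2s}<\infty .
\]
The case $s=0$ shows that $\mu_\phi$ has a density in $L^2$.
\end{proof}

\begin{remark}
The last proof only uses $e^{h(\phi)}<\ell|\det A|\rho(A^{-1})^{-2s}$. For fixed $s$ and $r\geq2$, its conclusion therefore holds on one of the open sets of full measure $\cF_\beta$.

The anisotropic estimate in \cite[Section 2.4]{GPU} also follows. Split $\eta=\sum_i\eta_i$ along the real generalized eigenspaces of $B$, with dimensions $d_i$ and eigenvalues $\lambda_i$, and let $B_i$ be the restrictions of $B$. For $w=\prod_i|\eta_i|^{2s_i}$ with $s_i>-d_i/2$, we have $\int_{E_n}w\le C\prod_i\norm{B_i^{-n}}^{d_i+2s_i}$. Thus $\int\norm{f_\eta}_2^2\,w\,d\eta$ is finite when $e^{h(\phi)}<\ell\prod_i|\lambda_i|^{d_i+2s_i}$. By Proposition~\ref{prop:sections}, this can be checked on a single $Q(q)$, and by \eqref{eq:cocycle}, $Q(q)$ is at most the multiplicity used in \cite{GPU}.
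\end{remark}

\subsection{Proof of Theorem \ref{thm:C}}

\begin{proof}
The sets $\cF_\beta$ are open by Proposition~\ref{prop:sections}, and they contain $\cF$. It remains to show that the property in Theorem~\ref{thm:generic} implies $h=0$.

Fix a section $Z$ over any point $x$. Call a finite word $\bu$, possibly empty, \emph{periodic} if $\bu(x)$ is periodic for $\tau$. Since $\tau$ is injective on its periodic points, there is at most one periodic word of each length. Every other word of length $n$ has a shortest nonperiodic prefix $\bu$. This prefix is empty or is a periodic word followed by one letter, so it takes at most $1+n\ell$ values. By \eqref{eq:cocycle}, the words $\bb$ with $\bu\bb\in Z$ form a section over $\bu(x)$, so there are at most $N$ of them. Hence $Q(n)\le1+(1+n\ell)N$, and $h=0$ by Proposition~\ref{prop:sections}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:interior}}

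\begin{proof}
Fix $\phi\in C^r$. Let $\bz=000\cdots$ and $\Delta(x)=S(x,\bz)-S(x,1\bz)$. As $r<d$, some unit vector $\eta$ is orthogonal to $\Delta'(0),\dots,\Delta^{(r)}(0)$. Then $g=\eta\cdot(\Delta-\Delta(0))$ vanishes at $0$ together with its first $r$ derivatives. Let $\chi$ be smooth, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. The functions $g_\varepsilon(x)=\chi(x/\varepsilon)g(x)$ tend to $0$ in $C^r$ as $\varepsilon\to0$.

Add to $\phi$ the periodic extension of the bump $z\mapsto g_\varepsilon(\ell z-1)\eta$, which is supported near $1/\ell$. From now on $S$ refers to this perturbed function. For $\varepsilon$ small and $x\in I=[0,\varepsilon]$, the only one of the points $x/\ell^j$ and $(x+1)/\ell^j$, $j\ge1$, that can meet the support is $(x+1)/\ell$. So the perturbation subtracts $g$ from $\eta\cdot\Delta$ on $I$, and
\[
\eta\cdot S'(x,\bz)=\eta\cdot S'(x,1\bz)=:\sigma(x)\qquad(x\in I).
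\]
For large $n$, the words $\bu=0^n$ and $\bv=10^{n-1}$ both map $I$ into $I$. Suppose that $\eta\cdot S'(\cdot,\bb)=\sigma$ on $I$, and let $\bw\in\{\bu,\bv\}$. Since $A$ is scalar, \eqref{eq:cocycle} gives $\eta\cdot S'(\cdot,\bw\bb)=\eta\cdot S'(\cdot,\bw\bz)=\sigma$ on $I$. By induction, all words $\bw_1\cdots\bw_k\bz$ with $\bw_i\in\{\bu,\bv\}$ lie in one section. Thus $Q(kn)\ge2^k$ and $h\ge(\log2)/n>0$. The complement of $\cF$ is therefore dense.
\end{proof}

\section{Proof of Theorem \ref{thm:fourier}}\label{sec:fourier}

For $R>0$ and $0\le k\le r$, consider the finite quantities
\[
K_k(R)=\sup_{|\eta|\le R}\ \theta^{-n(\eta)}\jb\eta^{-k}\norm{f_\eta^{(k)}}_2 .
\]
We must bound them independently of $R$. We will use that $|B^q\eta|\le|\eta|$ and $n(B^q\eta)\ge n(\eta)-q$.

\subsection{Derivatives}

\begin{lemma}\label{lem:derivatives}
There is $C_1$, independent of $R$, such that $K_k(R)\le C_1K_0(R)$ for $0\le k\le r$.
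\end{lemma}

\begin{proof}
Let $k\ge1$. By \eqref{eq:recursion} with $q=1$, $f_\eta(x)$ is the average of $F=e^{i\eta\cdot\phi}f_{B\eta}$ over the points $(x+a)/\ell$, $a\in\A$. Jensen's inequality, \eqref{eq:average} and the Leibniz rule give
\[
\norm{f_\eta^{(k)}}_2\le\ell^{-k}\norm{F^{(k)}}_2\le\ell^{-k}\norm{f_{B\eta}^{(k)}}_2+C\sum_{j<k}\jb\eta^{k-j}\norm{f_{B\eta}^{(j)}}_2 ,
\]
where $C$ depends only on $r$ and $\phi$. Therefore
\[
K_k(R)\le(\ell^k\theta)^{-1}K_k(R)+C\theta^{-1}\sum_{j<k}K_j(R).
\]
Since $\ell^k\theta>\ell\theta^2>1$, the first term on the right can be absorbed. The lemma follows by induction on $k$.
\end{proof}

\subsection{Almost Orthogonality}

\begin{lemma}\label{lem:sieve}
Let $\delta>0$, and let $(\omega_\ba)$ be a finite family of real numbers, with at most $M$ indices $\ba$ for which $\omega_\ba$ lies in any given closed interval of length $2\delta$. Then, for complex functions $u_\ba\in C^1_c(\R)$,
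\[
\int_\R\Bigl|\sum_\ba u_\ba\Bigr|^2\le3M\sum_\ba\int_\R\bigl(|u_\ba|^2+\delta^{-2}|u_\ba'-i\omega_\ba u_\ba|^2\bigr).
\]
\end{lemma}

\begin{proof}
Write $\widehat u(\xi)=\int e^{i\xi x}u(x)\,dx$ and $w_\ba(\xi)=1+\delta^{-2}(\xi+\omega_\ba)^2$. Grouping the $\omega_\ba$ into the intervals of length $2\delta$ centered at the points of $-\xi+2\delta\Z$, we find
\[
\sum_\ba\frac1{w_\ba(\xi)}\le M\Bigl(1+2\sum_{j\ge1}\frac1{1+(2j-1)^2}\Bigr)\le3M .
\]
By Cauchy--Schwarz, $|\sum_\ba\widehat u_\ba|^2\le3M\sum_\ba w_\ba|\widehat u_\ba|^2$. Integrate in $\xi$ and apply Plancherel's theorem.
\end{proof}

\begin{lemma}\label{lem:step}
For each $q\ge1$ there is $R_q$ such that, if $|\eta|\ge R_q$ and $\zeta=B^q\eta$, then
\[
\norm{f_\eta}_2^2\le21\,M(q)\,\ell^{-q}\bigl(\norm{f_\zeta}_2^2+\jb\zeta^{-2}\norm{f_\zeta'}_2^2\bigr).
\]
\end{lemma}

\begin{proof}
Put $\delta=\ell^{-q}|\zeta|$. Then $\delta\ge c|\eta|$, where $c=\ell^{-q}\norm{B^{-q}}^{-1}$. By uniform continuity, there is $\varepsilon>0$ such that $|S'(x,\ba)-S'(z,\ba)|\le c$ whenever $|x-z|\le\varepsilon$ and $\ba\in\A^q$. Fix a real $\chi\in C_c^\infty(-\varepsilon,\varepsilon)$ with $\int\chi^2=1$. These choices do not depend on $\eta$. Take $R_q$ so large that $|\eta|\ge R_q$ implies $\delta^2\ge1+\int(\chi')^2$.

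For $z\in[0,1]$ and $\ba\in\A^q$, set
\[
u_\ba(x)=\chi(x-z)\,e^{i\eta\cdot S(x,\ba)}f_\zeta(\ba(x)),\qquad\omega_\ba=\eta\cdot S'(z,\ba).
\]
By \eqref{eq:recursion}, $\sum_\ba u_\ba(x)=\ell^q\chi(x-z)f_\eta(x)$. By the definition of $M(q)$, the numbers $\omega_\ba$ satisfy the hypothesis of Lemma~\ref{lem:sieve} with $M=M(q)$. On the support of $u_\ba$ we have $|\eta\cdot S'(x,\ba)-\omega_\ba|\le\delta$. Evaluating $\chi,\chi'$ at $x-z$ and $f_\zeta,f_\zeta'$ at $\ba(x)$, we obtain
\[
|u_\ba'-i\omega_\ba u_\ba|\le|\chi'||f_\zeta|+\delta|\chi||f_\zeta|+\ell^{-q}|\chi||f_\zeta'|,
\]
and hence
\[
|u_\ba|^2+\delta^{-2}|u_\ba'-i\omega_\ba u_\ba|^2\le\bigl(4\chi^2+3\delta^{-2}(\chi')^2\bigr)|f_\zeta|^2+3|\zeta|^{-2}\chi^2|f_\zeta'|^2 .
\]
Apply Lemma~\ref{lem:sieve} and integrate over $z\in[0,1]$. For integrable $\kappa$ and continuous $1$-periodic $F$, one has $\int_0^1\int_\R\kappa(x-z)F(x)\,dx\,dz=\int_\R\kappa\int_0^1F$. Together with \eqref{eq:average}, this yields
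\[
\ell^{2q}\norm{f_\eta}_2^2\le3M(q)\,\ell^q\bigl(7\norm{f_\zeta}_2^2+3|\zeta|^{-2}\norm{f_\zeta'}_2^2\bigr).
\]
Finally $|\zeta|\ge1$, so $|\zeta|^{-2}\le2\jb\zeta^{-2}$.
\end{proof}

\subsection{Conclusion of the Proof}

Since $\ell\theta^2>e^{h(\phi)}$, we can fix $q$ with $21(1+C_1^2)M(q)(\ell\theta^2)^{-q}\le1/4$. For $R_q\le|\eta|\le R$, Lemmas~\ref{lem:step} and~\ref{lem:derivatives} give
\[
\theta^{-2n(\eta)}\norm{f_\eta}_2^2\le21M(q)(\ell\theta^2)^{-q}\bigl(K_0(R)^2+K_1(R)^2\bigr)\le\tfrac14K_0(R)^2 .
\]
Thus $K_0(R)\le\max\{K_0(R_q),\frac12K_0(R)\}$, and so $K_0(R)\le K_0(R_q)$ for every $R$. Lemma~\ref{lem:derivatives} then bounds every $K_k(R)$ independently of $R$. \qed

\section{Genericity of the $(\bD)$-Condition}\label{sec:generic}

\subsection{Proof of Proposition \ref{prop:sections}}

Define $Q_\varepsilon(n)$ in the same way as $Q(n)$, using the sets $\{\ba\in\A^\infty:|\eta\cdot S'(x,\ba)-\omega|\le\varepsilon|\eta|\}$ in place of sections. Fix $n$ and $\varepsilon>0$, and consider the words $\bu\bv$, with $\bu\in\A^n$ and $\bv\in\A^q$, that satisfy
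\[
|\eta\cdot S'(x,\bu\bv)-\omega|\le\ell^{-n-q}|B^{n+q}\eta|
\]
for given $x,\eta,\omega$. By \eqref{eq:cocycle}, their infinite extensions satisfy the same inequality with an extra factor $1+\alpha$ on the right. For $q$ large, depending only on $\varepsilon$ and $\alpha$, the resulting bound is at most $\varepsilon|\eta|$. So there are at most $Q_\varepsilon(n)$ choices of $\bu$. Given $\bu$, there are at most $M(q)$ choices of $\bv$, by \eqref{eq:cocycle} and the definition of $M(q)$ at the point $\bu(x)$ with the vector $\ell^{-n}B^n\eta$. Hence $M(n+q)\le Q_\varepsilon(n)M(q)$ for all large $q$, and
\[
h(\phi)\le\tfrac1n\log Q_\varepsilon(n).
\]

Next, $Q_\varepsilon(n;\tilde\phi)\le Q(n;\phi)$ whenever $\varepsilon$ and $\norm{\tilde\phi-\phi}_{C^1}$ are small enough. Otherwise, take a sequence of counterexamples with $\varepsilon\to0$, $\tilde\phi\to\phi$ and $|\eta|=1$, each having $Q(n;\phi)+1$ words with distinct prefixes of length $n$. Along a subsequence, $x$, $\eta$, $\omega$ and these words converge. Since $S'$ is jointly continuous in $(\phi,x,\ba)$, the limits give a section for $\phi$ with too many prefixes. We conclude that
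\begin{equation}\label{eq:usc}
h(\tilde\phi)\le\tfrac1n\log Q(n;\phi)\qquad\text{for all $\tilde\phi$ in a $C^1$-neighborhood of $\phi$.}
\end{equation}

Finally, if $\eta\cdot S'(x,\ba)=\omega$, then $|\eta\cdot S'(x,[\ba]_n)-\omega|\le\alpha\ell^{-n}|B^n\eta|$ by \eqref{eq:cocycle}. So $Q(n)\le\lceil\alpha\rceil M(n)$, and $\limsup_n\frac1n\log Q(n)\le h(\phi)$. Together with \eqref{eq:usc}, this proves both assertions. \qed

\subsection{Proof of Theorem \ref{thm:generic}}

The following lemma is a standard general position argument; compare \cite{SYC}.

\begin{lemma}\label{lem:position}
Let $X$ be a metric space that can be covered by $O(\varepsilon^{-D})$ sets of diameter at most $\varepsilon$, as $\varepsilon\to0$. Let $F_p:\R^m\to\R^k$, $p\in X$, be surjective affine maps whose coefficients are Lipschitz in $p$. If $D<k$, then almost every $\bt\in\R^m$ satisfies $F_p(\bt)\ne0$ for all $p\in X$.
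\end{lemma}

\begin{proof}
By taking a countable union, we may restrict $\bt$ to a ball, and $p$ to a subset on which the $k$-th singular value of the linear part of $F_p$ is bounded away from $0$. Choose an $\varepsilon$-net of this subset with $O(\varepsilon^{-D})$ points. If $F_p(\bt)=0$, then $|F_{p'}(\bt)|=O(\varepsilon)$ for some $p'$ in the net. For each $p'$, this confines $\bt$ to a set of measure $O(\varepsilon^k)$. The exceptional set thus has outer measure $O(\varepsilon^{k-D})$, which tends to $0$.
\end{proof}

Give $\A^\infty$ the metric in which two words with longest common prefix of length $n$ are at distance $(\lambda/\ell)^n$. It can be covered by $O(\varepsilon^{-\gamma})$ sets of diameter at most $\varepsilon$, where
\[
\gamma=\frac{\log\ell}{\log(\ell/\lambda)}<1 .
\]
Fix $N$ so large that $D:=d+(N+1)\gamma<N$. The compact space $X=[0,1]\times\mathbb S^{d-1}\times(\A^\infty)^{N+1}$ satisfies the covering hypothesis with exponent $D$. Write $S_\psi$ for the function $S$ built from $\psi$. For $p=(x,\eta,\ba^0,\dots,\ba^N)\in X$, define the linear map
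\[
L_p\psi=\bigl(\eta\cdot S_\psi'(x,\ba^i)-\eta\cdot S_\psi'(x,\ba^0)\bigr)_{1\le i\le N}\in\R^N .
\]
If $\psi\in C^2$, then $L_p\psi$ is Lipschitz in $p$, by \eqref{eq:cocycle} and the bound on $S_\psi''$. Let $U\subset X$ be the open set of those $p$ for which $L_p:C^\infty(\Sone,\R^d)\to\R^N$ is surjective.

\paragraph{Step 1: if $x$ is not periodic and the words $\ba^i$ are distinct, then $p\in U$.}
Since $x$ is not periodic, distinct finite words $\bu$ give distinct points $\bu(x)\in\Sone$. Suppose that $c\cdot L_p=0$ for some $c\in\R^N$, and put $c_0=-\sum_{i\ge1}c_i$. Then the finite $\R^d$-valued measure
\[
\nu=\sum_{i=0}^N\sum_{j\ge1}c_i\,\ell^{-j}B^{j-1}\eta\;\delta_{[\ba^i]_j(x)}
\]
on $\Sone$ annihilates $\psi'$ for every smooth $\psi$. It is therefore a constant vector times Lebesgue measure. Being atomic, it is zero. For large $j$, its mass at $[\ba^i]_j(x)$ is $c_i\ell^{-j}B^{j-1}\eta$, so $c=0$.

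\paragraph{Step 2: there are $\psi_1,\dots,\psi_{2N}\in C^\infty$ whose images under $L_p$ span $\R^N$ for every $p\in U$.}
The set $U$ is a countable union of compact sets $Y$. By Baire's theorem, it suffices to show that the tuples that work for all $p\in Y$ form an open dense subset of $(C^\infty)^{2N}$. Openness follows from compactness. Compactness also gives a finite dimensional subspace $W\subset C^\infty$ with $L_pW=\R^N$ for all $p\in Y$. Given any tuple $(\psi_j)$, apply Lemma~\ref{lem:position} to the surjective affine maps
\[
W^{2N}\to\R^{2N},\qquad(w_j)_j\mapsto\bigl(c\cdot L_p(\psi_j+w_j)\bigr)_j,\qquad(p,c)\in Y\times\mathbb S^{N-1}.
\]
The lemma applies because $D+N-1<2N$. For almost every $(w_j)$ and all $p\in Y$, no unit vector $c$ is orthogonal to all the vectors $L_p(\psi_j+w_j)$. This proves density.

\paragraph{Step 3: conclusion.}
Let $\phi\in C^2$. By Step 2, the affine maps $\bt\mapsto L_p(\phi+\sum_jt_j\psi_j)$, $p\in U$, are onto $\R^N$. Since $D<N$, Lemma~\ref{lem:position} shows that for almost every $\bt$ none of them vanishes. For such $\bt$, a section with $N+1$ elements over a nonperiodic point would, by Step 1, give a point $p\in U$ whose map vanishes at $\bt$. \qed

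\begin{thebibliography}{99}

\bibitem{AGT} A. Avila, S. Gou\"ezel and M. Tsujii, \emph{Smoothness of solenoidal attractors}, Discrete Contin. Dyn. Syst. 15 (2006), 21--35.

\bibitem{Bot} H. G. Bothe, \emph{The Hausdorff dimension of certain solenoids}, Ergodic Theory Dynam. Systems 15 (1995), 449--474.

\bibitem{Dol} D. Dolgopyat, \emph{On decay of correlations in Anosov flows}, Ann. of Math. 147 (1998), 357--390.

\bibitem{Fal} K. J. Falconer, \emph{The Hausdorff dimension of self-affine fractals}, Math. Proc. Cambridge Philos. Soc. 103 (1988), 339--350.

\bibitem{Fau} F. Faure, \emph{Semiclassical origin of the spectral gap for transfer operators of a partially expanding map}, Nonlinearity 24 (2011), 1473--1498.

\bibitem{GPU} D. Galli, E. Passaglia and A. Ulliana, \emph{Geometric properties of higher dimensional solenoidal attractors}, arXiv:2607.27089 (2026).

\bibitem{LR} G. Leclerc and H. Ren, \emph{Fourier decay of SRB measures for skew products}, arXiv:2609.17743 (2026).

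\bibitem{Man} R. Ma\~n\'e, \emph{On the dimension of the compact invariant sets of certain non-linear maps}, Lecture Notes in Math. 898, Springer, 1981, 230--242.

\bibitem{Mat} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{Mon} H. L. Montgomery, \emph{The analytic principle of the large sieve}, Bull. Amer. Math. Soc. 84 (1978), 547--567.

\bibitem{NTW} Y. Nakano, M. Tsujii and J. Wittsten, \emph{The partial captivity condition for $\mathrm U(1)$ extensions of expanding maps on the circle}, Nonlinearity 29 (2016); arXiv:1511.03817.

\bibitem{Ren1} H. Ren, \emph{A dichotomy for the dimension of SRB measure}, Adv. Math. (2024).

\bibitem{Ren2} H. Ren, \emph{A dichotomy for the dimension of solenoidal attractors on high dimensional space}, Comm. Math. Phys. (2024).

\bibitem{SYC} T. Sauer, J. A. Yorke and M. Casdagli, \emph{Embedology}, J. Stat. Phys. 65 (1991), 579--616.

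\bibitem{Sim} K. Simon, \emph{The Hausdorff dimension of the Smale--Williams solenoid with different contraction coefficients}, Proc. Amer. Math. Soc. 125 (1997), 1221--1228.

\bibitem{Tsu01} M. Tsujii, \emph{Fat solenoidal attractors}, Nonlinearity 14 (2001), 1011--1027.

\bibitem{Tsu08} M. Tsujii, \emph{Decay of correlations in suspension semi-flows of angle-multiplying maps}, Ergodic Theory Dynam. Systems 28 (2008), 291--317.

\end{thebibliography}

\end{document}
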